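\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newenvironment{parts}{\begin{list}{}{\setlength{\labelwidth}{2em}%
\setlength{\leftmargin}{2.5em}\setlength{\itemsep}{0pt}}}{\end{list}}
\newcommand{\Part}[1]{\item[\upshape#1]}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Qbar}{{\bar{\QQ}}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Vcal}{\mathcal{V}}
\newcommand{\Xcal}{\mathcal{X}}
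\newcommand{\Ycal}{\mathcal{Y}}
\newcommand{\Zcal}{\mathcal{Z}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\dlog}{\operatorname{dlog}}

\begin{document}

\title[Heights of Exceptional Parameters]
{Heights of Exceptional Parameters in Families of Plane Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In a one-parameter family of dominant rational maps over $\Qbar$, a
parameter is \emph{exceptional} if the dynamical degree drops there.
Silverman and Call asked when the exceptional parameters have bounded
height. We answer this for every family of maps of $\PP^2$ whose generic
member is birational or algebraically stable. Up to a set of bounded
height, the exceptional set comes from finitely many orbits of constant
self-maps of curves, and we determine exactly when such orbits occur.
The remaining parameters are equidistributed, which gives a necessary
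condition for two families to share infinitely many exceptional
parameters. The description fails for $\PP^3$.
\end{abstract}

\maketitle

\section{Introduction}

The degrees of the iterates of a dominant rational map
$f:\PP^N\dashrightarrow\PP^N$ grow at an exponential rate
\[
  \delta(f)=\lim_{n\to\infty}(\deg f^n)^{1/n},
\]
called the \emph{dynamical degree}. The map is \emph{algebraically
stable} when $\delta(f)=\deg f$. Let $T$ be a smooth irreducible curve
over $\Qbar$, and let $f_T$ be a family of dominant rational maps
parametrized by $T$. Its \emph{exceptional set} is
\[
  \Ecal(f_T)=\bigl\{t\in T(\Qbar):\delta(f_t)<\delta(f_T)\bigr\}.
\]
Silverman and Call \cite{SC} conjectured that for each $\epsilon>0$ only
finitely many $t$ satisfy $\delta(f_t)\le\delta(f_T)-\epsilon$. Xie, who
had already treated birational surface maps \cite{X15}, proved this in
\cite{X24}. The whole set $\Ecal(f_T)$ is often infinite, and two
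questions about it were posed in \cite{SC}.

\begin{question}\label{q:height}
When does $\Ecal(f_T)$ have bounded height?
\end{question}

\begin{question}\label{q:unlikely}
Suppose that $\Ecal(f_T)\cap\Ecal(g_T)$ is infinite. When do the two sets
agree up to finitely many points, and in what sense are the two families
related?
\end{question}

The main theorem of \cite{SC} concerns generically stable one-parameter
subfamilies of the quadratic birational maps
\begin{equation}\label{eq:fabc}
  f_{a,b,c}=[XY,\;XY+aZ^2,\;bYZ+cZ^2].
\end{equation}
Their exceptional sets have bounded height, and two of these sets with
infinite intersection differ by a finite set. The proof computes
$\Ecal(f_T)$ in terms of roots of unity. The same paper records a family,
due to Xie, whose exceptional set is $\{1,2,3,\dots\}$.

We answer Question~\ref{q:height} for plane maps of arbitrary degree,
invertible or not, under the stability hypothesis used in \cite{SC}. For
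birational maps no hypothesis is needed. The answer is that the mechanism
behind Xie's example is the only source of unbounded height.

\begin{definition}
An \emph{orbit set} in $T$ is a set of the form
\[
  \pi\Bigl(\varphi^{-1}\bigl(\{g^n(c):n\ge0\}\bigr)\Bigr).
\]
Here $g$ is a self-map of a smooth projective curve $C/\Qbar$, the point
$c\in C(\Qbar)$ has infinite orbit, and $\pi:T'\to T$ and
$\varphi:T'\to C$ are non-constant morphisms from an irreducible curve.

Fix $\Qbar\subset\CC$, and let $\bar T$ be the smooth completion of $T$.
An infinite set $S\subset T(\Qbar)$ is \emph{equidistributed}, with limit
measure $\nu$ on $\bar T(\CC)$, if the following holds for every
sufficiently large number field $k_0$: along any sequence of distinct
points of $S$, the uniform probability measures on the Galois orbits over
$k_0$ converge weakly to $\nu$.
\end{definition}

An orbit set is infinite and its points have bounded degree. By
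Northcott's theorem it meets each set of bounded height in a finite set.

\begin{theorem}\label{thm:main}
Let $f_T$ be a family of dominant rational maps of $\PP^2$ over $\Qbar$
whose generic member is birational or algebraically stable.
\begin{parts}
\Part{(a)} \textup{(Corollary~\ref{cor:criterion}):}
The set $\Ecal(f_T)$ is the union of a set of bounded height and finitely
many orbit sets. In particular, it has bounded height if and only if it
has finitely many points of each degree.
\Part{(b)} \textup{(Corollary~\ref{cor:criterion}):}
The height is unbounded if and only if $\delta(f_T)>1$ and the stable
model of Section~\ref{sec:models} carries a periodic curve with the
following properties. The image of some contracted curve has an infinite
orbit that enters it; on its normalization, the return map and this orbit
are independent of $t$; and some point of the normalization lying over an
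indeterminacy point varies with $t$.
\Part{(c)} \textup{(Theorem~\ref{thm:equi}):}
The set of bounded height in \textup{(a)} may be taken to be the union of
a finite set and finitely many equidistributed sets.
\Part{(d)} \textup{(Corollary~\ref{cor:unlikely}):}
Let $g_T$ be a second such family, with $\Ecal(f_T)\cap\Ecal(g_T)$
infinite. Then either an orbit set of $f_T$ and an orbit set of $g_T$
have infinite intersection, or the two families share one of the limit
measures in \textup{(c)}.
\end{parts}
\end{theorem}

\begin{remark}
Every orbit set with $C=\PP^1$ is, up to finitely many points, the
exceptional set of a generically stable family on $\PP^2$. Part (a) is
false for generically stable families on $\PP^3$. See
Section~\ref{sec:examples}.
\end{remark}

\begin{remark}
We do not treat maps that are neither invertible nor stable. Also, (d) is
only a partial answer to Question~\ref{q:unlikely}. It gives an equality
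of measures, in the manner of Baker and DeMarco \cite{BDM}, and not an
algebraic relation between the families. The stronger conclusion proved
in \cite{SC} for \eqref{eq:fabc} is false in general, even for exceptional
sets of bounded height; see Example~\ref{ex:symdiff}.
\end{remark}

A parameter is exceptional when the orbit of the image $p$ of a
contracted curve runs into an indeterminacy point. In the examples of
\cite{SC} this orbit stays on a line. When it stays on curves, the
canonical heights of \cite{CS} suffice. The main case is that of a Zariski
dense orbit, and here there are two difficulties.

First, the recursive height inequalities of Matsuzawa and Wang \cite{MW}
and of Xie \cite{X24} fail along a curve, and a specialized orbit might
visit that curve at any time. We show that it cannot do so harmfully once
its height has grown quickly for long enough. Second, we must prove that
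the generic orbit does grow quickly. This is an instance of the
Kawaguchi--Silverman conjecture over a function field. When the
topological degree is at least $\delta(f_T)$, we prove it with Bogomolov's
method of symmetric differentials \cite{Bog}.

The sections are arranged as follows.
\begin{parts}
\Part{\S\ref{sec:models}} Exceptional parameters are identified with
collisions on a stable model.
\Part{\S\ref{sec:escape}} Fast growth of heights is shown to persist,
uniformly in $t$.
\Part{\S\ref{sec:growth}} Dense generic orbits are shown to grow fast.
\Part{\S\ref{sec:height}} Question~\ref{q:height} is answered.
\Part{\S\ref{sec:unlikely}} Equidistribution is proved and applied to
Question~\ref{q:unlikely}.
\Part{\S\ref{sec:examples}} Examples show the limits of
Theorem~\ref{thm:main}.
\end{parts}

\section{Stable Models and Collisions}\label{sec:models}

Let $k=\Qbar$, let $K$ be an algebraic closure of $k(T)$, and let $f/K$ be
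the generic member of a family as in Theorem~\ref{thm:main}. We write
$\delta=\delta(f)$, $\lambda$ for the topological degree, and
$\mu=\lambda/\delta$. One always has $\lambda\le\delta^2$. In case of
equality, $f$ is a morphism of $\PP^2$ or is birational with $\delta=1$.
Then $\Ecal(f_T)$ is finite and there is nothing to prove. \emph{Through
Section~\ref{sec:unlikely} we assume that $\lambda<\delta^2$}, so that
$\max(1,\mu)<\delta$.

To \emph{shrink} $T$ means to replace it by an open subset of a finite
cover. It suffices to prove Theorem~\ref{thm:main} after shrinking $T$.

For a dominant self-map $g$ of a smooth projective surface, let $I(g)$ be
its indeterminacy set, $P(g)$ the set of images of contracted curves, and
$g_X^*$ the pullback on the real N\'eron--Severi space of the surface $X$.
We conjugate $f$ to a map of a smooth rational surface $X$ with the
following properties.
\begin{parts}
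\Part{(S1)} No point of $P(f)$ has an orbit meeting $I(f)$.
\Part{(S2)} The spectral radius of $f_X^*$ is $\delta$, and it is a simple
eigenvalue. The corresponding eigenvectors $\theta^+$ of $f_X^*$ and
$\theta^-$ of its adjoint are nef. We have $\theta^+\cdot f(q)>0$ for each
$q\in I(f)$, and each $p\in P(f)$ is the image of a curve $V$ with
$\theta^-\cdot V>0$.
\end{parts}
If $f$ is algebraically stable we take $X=\PP^2$. For birational $f$, such
an $X$ exists by \cite{DF} and \cite[Proposition~4.1]{BD}; see
\cite[\S2.3]{JR} for this formulation. For any map, (S1) is equivalent to
compatibility of the pullback with iteration, and it implies that the
dynamical degree is the spectral radius of the pullback \cite{DF}.

Let $L$ be a very ample class on $X$, the class of a line if $X=\PP^2$.
After shrinking, $X$ is the generic fiber of a smooth projective family
$\Xcal\to T$ embedded by $L$, and a resolution of $f$ extends over $T$. We
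may assume that for every $t$ the N\'eron--Severi space, the pullback, the
topological degree, the indeterminacy points with their images, and the
contracted curves with their images are obtained by specialization. For
$p\in P(f)$ we view $p_j=f^j(p)$ as a section of $\Xcal$, and we put
\[
  \Sigma(p)=\bigl\{t\in T(k):p_j(t)\in I(f_t)\text{ for some }j\ge0\bigr\}.
\]
The least such $j$ is the \emph{collision time} of $t$. Up to that time we
have $p_j(t)=f_t^j(p(t))$. By (S1), each $j$ is the collision time of only
finitely many $t$.

\begin{proposition}\label{prop:collision}
$\Ecal(f_T)=\bigcup_{p\in P(f)}\Sigma(p)$.
\end{proposition}

We use the following facts from \cite{BFJ}. A \emph{model} is a smooth
projective surface $Y$ with a birational morphism to $X$. A \emph{Weil
class} $\alpha$ is a system of real divisor classes $\alpha_Y$ compatible
with pushforward. It is \emph{Cartier} if it is pulled back from one
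model, and \emph{nef} if every $\alpha_Y$ is nef. We write
\[
  \alpha=\alpha_X-B(\alpha),\qquad B(\alpha)=\sum_x m_x(\alpha)e_x,
  \qquad m_x(\alpha)=\alpha\cdot e_x,
\]
where $x$ runs over the points of $X$ and the infinitely near points, and
$e_x$ is the total transform of the exceptional curve over $x$. A point
$x\in X$ with $m_x(\alpha)>0$ is a \emph{base point}. If $\alpha$ is nef,
then $B(\alpha)$ is effective and contains exactly the exceptional curves
lying over base points.

Nef classes lie in the Hilbert space defined by $\sum m_x^2<\infty$. The
Hodge index theorem holds there, so orthogonal nef classes are
proportional. The map $f$ induces adjoint operators $f^*$ and $f_*$. They
are compatible with iteration, preserve nef classes and Cartier classes,
and satisfy $f^*\alpha\cdot f^*\beta=\lambda\,\alpha\cdot\beta$. By
\cite[\S3]{BFJ} there are nef classes $\theta,\theta_*$ with
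$\theta\cdot L=\theta\cdot\theta_*=1$ such that
\begin{gather}
  f^*\theta=\delta\theta,\qquad f_*\theta=\mu\theta,\qquad
  f_*\theta_*=\delta\theta_*,\qquad \theta^2=0,\notag\\
  f^{n*}\beta=\delta^n(\beta\cdot\theta_*)\,\theta+O(\lambda^{n/2})
  \quad\text{for every Cartier class $\beta$.}\label{eq:bfj}
\end{gather}
We put $L_n=f^{n*}L$.

\begin{lemma}\label{lem:base}
Let $g$ be $f$, or a specialization $f_t$ with $\delta(f_t)=\delta$, and
let $\theta_g$ be its class $\theta$. Every point of $I(g)$ is a base point
of $\theta_g$, and no point of $P(g)$ is. A point $x\notin I(g)$ is a base
point if and only if $g(x)$ is.
\end{lemma}

\begin{proof}
Write $\theta_g=\eta-B$ with $B=B(\theta_g)$. Then
\[
  \delta\eta-\delta B=g_X^*\eta-B(g^*\eta)-g^*B.
\]
Let $D$ be the trace of $g^*B$ on the surface itself. It is an effective
divisor whose components are exactly the curves contracted to base points.
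Taking traces gives $\delta\eta=g_X^*\eta-D$, so $\theta^-\cdot D=0$. By
(S2), no point of $P(g)$ is a base point, and $D=0$. Hence $\eta$ is a
positive multiple of $\theta^+$, and
\[
  \delta B=B(g^*\eta)+g^*B.
\]
The nef class $g^*\eta$ has no base point where $g$ is regular. It has one
at each $q\in I(g)$, because $\theta^+\cdot g(q)>0$. The remaining
assertions follow.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:collision}]
If $t$ lies in no $\Sigma(p)$, then $f_t$ satisfies (S1), so
$\delta(f_t)=\delta$. Conversely, if $\delta(f_t)=\delta$, then by
Lemma~\ref{lem:base} no orbit leads from $P(f_t)$ to $I(f_t)$.
\end{proof}

\begin{lemma}\label{lem:positive}
For every $p\in P(f)$ we have $e_p\cdot\theta_*>0$.
\end{lemma}

\begin{proof}
If $f$ is birational, then $f^{-1}$ also satisfies (S1) and (S2), and
$P(f)=I(f^{-1})$. So we may apply Lemma~\ref{lem:base} to $f^{-1}$.

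Otherwise $X=\PP^2$. Let $V$ be a curve contracted to $p$. Away from
$I(f)$, the maximal ideal of $p$ pulls back into the ideal of $V$. No
iterate sends a curve into $I(f)$, so the trace of the effective divisor
$f^{n*}e_p$ on $\PP^2$ contains the pullback of $V$ by $f^{n-1}$. Thus
$L\cdot f^{n*}e_p\ge\delta^{n-1}$, and we conclude by \eqref{eq:bfj}.
\end{proof}

We say that $f$ \emph{preserves a fibration} if $K(X)$ has an $f^*$-stable
subfield of transcendence degree one over $K$.

\begin{lemma}\label{lem:finite}
The set $\Ecal(f_T)$ is finite in each of the following cases.
\begin{parts}
\Part{(a)} The map $f$ preserves a fibration.
\Part{(b)} There are a dominant rational self-map $\phi$ of a variety $S$
over $k$, a dominant map $\Phi:S_K\dashrightarrow X$, and $r\ge1$ with
$\Phi\circ\phi=f^r\circ\Phi$.
\end{parts}
\end{lemma}

\begin{proof}
Let $\delta_i$ denote the $i$th dynamical degree. If $\psi$ is a factor of
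$\phi$ through a dominant map $\Phi$, then Dinh and Nguy\^en \cite{DN}
show that
\[
  \delta_i(\phi)=\max_j\delta_j(\psi)\,\delta_{i-j}(\phi|\Phi),
\]
where the absolute and relative degrees form log-concave sequences starting
with $1$. Hence each ratio $\delta_j(\psi)/\delta_{j-1}(\psi)$ is one of
the ratios $\delta_i(\phi)/\delta_{i-1}(\phi)$.

After shrinking $T$, both hypotheses specialize to every $t$. In case (a),
let $b$ be the degree of the map on the base. Then
$\delta(f_t)=\max(b,\lambda/b)=\delta$. In case (b), $\delta(f_t)$ takes
finitely many values. We then apply the theorem of \cite{X24} quoted in the
introduction.
\end{proof}

\section{An Escape Criterion for Heights}\label{sec:escape}

Let $h(t)\ge1$ be a height on $\bar T$ attached to a divisor of degree one.
For $x\in X_t(k)$, let $h(x)\ge0$ be its Weil height in the embedding given
by $L$. A Cartier class over $K$ determines heights on almost all fibers up
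to $O(h(t))$, and the usual properties of heights hold with this error. For
a section $z$ we write $\deg z$ for the degree of $z^*L$ on $\bar T$. We
recall that
\begin{equation}\label{eq:special}
  \lim_{h(t)\to\infty}h(z(t))/h(t)=\deg z,
\end{equation}
and that there is a constant $C_0$ such that, for $x\notin I(f_t)$ and
$j\ge0$,
\begin{equation}\label{eq:upper}
  h(f_t(x))\le C_0\bigl(h(x)+h(t)\bigr),\qquad
  \deg p_{j+1}\le C_0(\deg p_j+1).
\end{equation}

\begin{proposition}\label{prop:escape}
Suppose that some $p\in P(f)$ has a Zariski dense orbit. Let $\rho_0$ be a
transcendental number with $\max(1,\mu)<\rho_0<\delta$. There are an integer
$m\ge1$, a constant $C_1>0$, and a proper closed subset
$\Zcal\subset\Xcal$ with the following property, where $\rho=\rho_0^m$. If
$x\in X_t(k)$ lies outside $\Zcal$ and
\begin{equation}\label{eq:fast}
  h(x)\ge C_1h(t)\qquad\text{and}\qquad h(f_t^m(x))\ge\rho\,h(x),
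\end{equation}
then the orbit of $x$ never meets $I(f_t)$, and
$h(f_t^{im}(x))\ge\rho^ih(x)$ for all $i\ge0$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:positive} there is a $c>0$ such that $\beta=e_p-cL$
satisfies $\beta\cdot\theta_*>0$. Consider the Cartier classes
\begin{align*}
  \Delta&=L_{2m}-2\rho L_m+\rho^2L,\\
  \Delta'&=f^{m*}\beta+c\rho L=f^{m*}e_p-c(L_m-\rho L).
\end{align*}
Classes like $\Delta$ are the source of the recursive inequalities in
\cite{X24}. Put $d_n=L_n\cdot L$. Then
\begin{align*}
  \Delta^2&\ge2\rho^2d_{2m}-4\rho\lambda^md_m-4\rho^3d_m,\\
  \Delta'^{\,2}&\ge2c\rho\,(f^{m*}\beta\cdot L)+\lambda^m\beta^2.
\end{align*}
By \eqref{eq:bfj}, both $d_n$ and $f^{n*}\beta\cdot L$ are asymptotic to
positive multiples of $\delta^n$. Since $\mu<\rho_0<\delta$, for large $m$
both classes have positive square and positive intersection with $L$. Hence
both are big. Fix such an $m$, and write $g$ for $f^m$ and for its
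specializations.

By (S1), only finitely many points of $X$ reach $I(f)$ within $2m$ steps. So
if $C_1$ is large and we discard finitely many $t$, every $x$ with
$h(x)\ge C_1h(t)$ avoids $I(f_t)$ for $2m$ steps. The class
$\Delta-\epsilon L$ is effective for some $\epsilon>0$. Increasing $C_1$, we
therefore find a proper closed set $\Zcal_0\subset\Xcal$ such that
\[
  h(g^2x)-\rho h(gx)\ge\rho\bigl(h(gx)-\rho h(x)\bigr)
\]
whenever $x\notin\Zcal_0$ and $h(x)\ge C_1h(t)$. Call $x$ \emph{fast} if it
satisfies \eqref{eq:fast}. We have shown that the image under $g$ of a fast
point outside $\Zcal_0$ is fast.

We claim that there is an $N$ such that, for all but finitely many $t$, if
$x,gx,\dots,g^{N-1}x$ are fast then so is $g^Nx$. The proposition follows
from this by induction. We take for $\Zcal$ the union of the discarded
fibers and the closures of $g^{-i}(\Zcal_0)$ for $0\le i<N$.

Suppose that the claim fails. Then there are distinct parameters $t_n$ and
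$g$-orbits $x_{n,-n},\dots,x_{n,-1},x_{n,0}$ in $X_{t_n}$ in which every
point but the last is fast. For each fixed $i\le0$,
\begin{equation}\label{eq:large}
  h(x_{n,i})/h(t_n)\ge C_1\rho^{n+i}\longrightarrow\infty.
\end{equation}
In particular $h(gx_{n,0})<\rho h(x_{n,0})$. We also have
$x_{n,-1}\in\Zcal_0$.

A sequence is \emph{generic} in an irreducible variety if each proper closed
subset contains only finitely many terms. After a diagonal extraction, a
tail of each sequence $(x_{n,i})_n$ is generic in an irreducible subvariety
of $\Xcal$. This subvariety dominates $T$. Let $A_i$ be its generic fiber,
which is irreducible over $k(T)$. Then $g$ maps $A_i$ dominantly to
$A_{i+1}$. No $A_i$ is all of $X$, since $A_{-1}\subset\Zcal_0$, and none is
finite, by \eqref{eq:large}. So all the $A_i$ are curves.

Intersecting with strict transforms, put $r_i=(L_m\cdot A_i)/(L\cdot A_i)$.
The class $L_m-r_iL$ has degree zero on $A_i$. Its height along $A_i$ is thus
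at most $\epsilon h(x)+O_\epsilon(h(t))$ in absolute value, for every
$\epsilon>0$. By \eqref{eq:large},
\[
  r_i=\lim_{n\to\infty}h(gx_{n,i})/h(x_{n,i}).
\]
The $r_i$ are rational and $\rho$ is not, so $r_i>\rho$ for $i<0$, while
$r_0<\rho$. If $A_i=A_{i'}$ with $i<i'\le0$, then $A_{i-i'}=A_0$, which is
impossible. Hence the $A_i$ are distinct.

A big class has positive degree on all but finitely many curves. So for
$i\ll0$ we have $\Delta'\cdot A_i>0$, that is,
\[
  g^*e_p\cdot A_i>c\,(r_i-\rho)(L\cdot A_i)>0.
\]
This says that $A_{i+1}$ passes through $p$. Since $g$ is regular along the
orbit of $p$, we get $g^n(p)\in A_0$ for all large $n$. This contradicts the
density of the orbit of $p$.
\end{proof}

\section{A Degree Estimate for Dense Orbits}\label{sec:growth}

\emph{In this section $p\in P(f)$ has a Zariski dense orbit and $\Sigma(p)$
is infinite.} By Proposition~\ref{prop:collision}, neither case of
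Lemma~\ref{lem:finite} occurs.

For a Cartier class $D$, let $h_D$ be the associated function field height,
normalized by $h_L(z)=\deg z$. Let $(z_n)$ be a generic subsequence of
$(p_j)$ with $\deg z_n\to\infty$. As $K$ is countable, we may pass to a
subsequence along which $h_D(z_n)/\deg z_n$ converges for every $D$. The
limits are the numbers $\alpha\cdot D$ for a Weil class $\alpha$ with
$\alpha\cdot L=1$. This class is nef, since heights of effective divisors
are bounded below along generic sequences. We call $\alpha$ a \emph{limit
class}. The sequence $(f^i(z_n))_n$ then has limit class
$f^i_*\alpha/(\alpha\cdot L_i)$.

\begin{proposition}\label{prop:growth}
There is a limit class $\alpha$ with $\alpha\cdot\theta>0$.
\end{proposition}

The proof requires four lemmas.

\begin{lemma}\label{lem:density}
Let $Z\subset X$ be a proper closed subset, and let $m\ge1$, $C\ge1$ and
$\rho>0$. Suppose that numbers $b_j\ge1$ satisfy $b_{j+1}\le Cb_j$ for all
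$j$, and
\[
  b_{j+m}\le\max(C,\rho b_j)\quad\text{whenever $p_j\notin Z$.}
\]
If $\rho<1$, then $(b_j)$ is bounded. If $\rho\ge1$, then
$\limsup b_j^{1/j}\le\rho^{1/m}$.
\end{lemma}

\begin{proof}
By \cite[Corollary~1.5]{BGT}, the times at which a well-defined orbit of a
rational map visits a closed set form a finite union of arithmetic
progressions and a set of Banach density zero. Our orbit is dense, so no
infinite progression occurs.

It suffices to bound $b_{nm}$. Take the least $\ell\ge0$ with
$b_{(n-\ell)m}\le\max(C,b_0)$. Each of the next $\ell$ steps of length $m$
multiplies $b$ by at most $\rho$, with $o(\ell)$ exceptions, uniformly in
$n$. An exceptional step multiplies $b$ by at most $C^m$. Hence
$b_{nm}\le\max(C,b_0)\rho^\ell e^{o(\ell)}$.
\end{proof}

The construction in the next proof is that of Chatzidakis and Hrushovski
\cite{CH}.

\begin{lemma}\label{lem:exist}
Limit classes exist.
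\end{lemma}

\begin{proof}
Suppose not. There are countably many closed subsets of $X$, so there is a
proper closed subset $Z$ such that the sections in
$A=\{p_j:p_j\notin Z\}$ have bounded degree. They are thus $k$-points of a
scheme of finite type that parametrizes sections. Let $S$ range over the
irreducible components of the closure of $A$ in this scheme. After enlarging
$Z$, we may assume that every evaluation map $S_K\to X$ is dominant.

The points $a\in A\cap S$ with $f(a)\in A$ are then dense in $S$, so $f$
sends a dense subset of $S$ into a single component $S'$. The set of
$(s,s')\in S\times S'$ with $f(s)=s'$ is constructible and projects
injectively to $S$. In characteristic zero it therefore defines a rational
map $S\dashrightarrow S'$ over $k$. This map is generically finite, because
$f$ is. A component that is periodic under $S\mapsto S'$ now puts us in case
(b) of Lemma~\ref{lem:finite}, a contradiction.
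\end{proof}

The other two lemmas concern the case $\mu\ge1$. Then $f$ is not birational,
so $X=\PP^2$. Let $F$ be a homogeneous lift of $f$, and let $Q$ be an
equation of a curve contracted to $p$. By (S1),
\begin{equation}\label{eq:contracted}
  \text{every component $V$ of $\{Q\circ F^N=0\}$ satisfies $f^{N+1}(V)=p$.}
\end{equation}
Since $p$ is not periodic, different $N$ give different curves. In particular
infinitely many curves are \emph{eventually contracted}, that is, sent to a
point by some iterate.

\begin{lemma}\label{lem:canonical}
If $\mu\ge1$, then $K_Y\cdot\theta>0$ for some model $Y$.
\end{lemma}

\begin{proof}
Put $m_x=m_x(\theta)$ and $s=\sum_xm_x$. Suppose that the lemma is false, so
that $s\le3$. Let $\tau(Y)$ be the sum of $m_x$ over the points not blown up
in $Y$. Then $K_Y\cdot\theta=s-3-\tau(Y)$, and $\tau(Y)\to0$ as $Y$ grows.

\emph{Step 1: Weights.}
A \emph{prime} is an irreducible curve $E$ on some model, identified with its
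strict transforms $E_Y$. It has an image prime $f(E)$, a ramification index
$r(E)$, and a residual degree $d(E)$. These satisfy
\[
  \ord_E(u\circ f)=r(E)\ord_{f(E)}(u),\qquad
  \sum_{f(E')=E}r(E')d(E')=\lambda.
\]
Define $w(E)=\inf_Y\theta\cdot E_Y\ge0$. Call $E$ \emph{heavy} if it is
exceptional over $\PP^2$ and $w(E)>0$. The prime created by blowing up $x$ has
weight at most $m_x$, so
\begin{equation}\label{eq:mass}
  \sum_{E\text{ heavy}}w(E)\le s.
\end{equation}
The difference $\theta\cdot E_Y-w(E)$ is the sum of
$m_x\operatorname{mult}_x(E)$ over the points not blown up in $Y$. For a
reduced simple normal crossing divisor $D$ on $Y$, this gives
\begin{equation}\label{eq:snc}
  \theta\cdot D\le\sum_{E\subset D}w(E)+2\tau(Y).
\end{equation}

We also have
\begin{equation}\label{eq:weight}
  \delta\,w(E)=d(E)\,w(f(E)).
\end{equation}
To see this, represent $f$ by a morphism of models $g:Z\to Y$, with $E$ on $Z$
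and $f(E)$ on $Y$. Then $g^*\theta_Y-\delta\theta_Z$ is an effective
combination of curves contracted by $g$, and $E$ is not among them. So
$\delta\,\theta\cdot E_Z\le d(E)\,\theta\cdot f(E)_Y$. Conversely, for any $Z$
containing $E$, the Cartier class $f_*E_Z$ is given on high models by an
effective divisor in which $f(E)$ has coefficient at least $d(E)$. So
$\delta\,\theta\cdot E_Z=\theta\cdot f_*E_Z\ge d(E)w(f(E))$.

By Lemma~\ref{lem:base}, primes over $P(f)$ have weight zero. By
\eqref{eq:weight}, so do all eventually contracted curves. It also follows
that every preimage of a heavy prime is heavy.

\emph{Step 2: Logarithmic forms.}
For non-constant $v\in K(X)$, let $[v]$ be the nef Cartier class of a fiber of
$v$. We have $\theta\cdot[v]>0$. Otherwise both $[v]$ and $[v\circ f]=f^*[v]$
would be proportional to $\theta$. Then $v$ and $v\circ f$ would be
algebraically dependent, and $f$ would preserve a fibration.

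Let $U$ be the group of rational functions whose zeros and poles in $\PP^2$
are eventually contracted curves. It is $f^*$-stable and has infinite rank
modulo constants. Let $U'\subset U$ be any subgroup with these two properties.
As $f$ preserves no fibration, there are $u_1,u_2\in U'$ with
$\omega=\dlog u_1\wedge\dlog u_2\ne0$. The forms $\dlog u$ with $u\in U'$ span
an infinite-dimensional $K$-vector space, so their coordinates in the basis
$\dlog u_1,\dlog u_2$ are not all constant. Hence there are $u_3,u_4\in U'$
with
\[
  \dlog u_3\wedge\dlog u_4=v\,\omega,\qquad v\text{ non-constant.}
\]

On a high model $Y$, the function $v$ is a morphism and the zeros and poles of
$u_1,\dots,u_4$ form a simple normal crossing divisor $D$. Both $\omega$ and
$v\omega$ are sections of $K_Y+D$, so $K_Y+D-[v]$ is effective. We intersect
with $\theta$, use \eqref{eq:snc}, and let $Y$ grow. The result is
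\begin{equation}\label{eq:log}
  0<\theta\cdot[v]\le s-3+{\sum}'w(E),
\end{equation}
where the sum is over the heavy primes along which some $u_i$ has a zero or a
pole.

Replace each $u_i$ by $u_i\circ f^n$. This multiplies $\theta\cdot[v]$ by
$\mu^n$, while the right side of \eqref{eq:log} stays bounded by
\eqref{eq:mass}. Therefore $\mu=1$, that is, $\lambda=\delta$.

\emph{Step 3: There are finitely many heavy primes.}
For $g:Z\to Y$ as above we have $K_Z=g^*K_Y+R$, where $R$ is effective and
contains $E$ with coefficient $r(E)-1$. Since $f_*\theta=\theta$,
\[
  (r(E)-1)\,w(E)\le\theta\cdot K_Z-\theta\cdot K_Y\le\tau(Y).
\]
So heavy primes are unramified. By \eqref{eq:weight}, for heavy $E$ the set
$f^{-n}(E)$ has total weight $w(E)$ for every $n$. If $E$ were not periodic,
these sets would be disjoint, contradicting \eqref{eq:mass}. So all heavy
primes are periodic. Their preimages are heavy, hence periodic too. Thus $f$
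permutes the heavy primes, and each has a single preimage and satisfies
$d(E)=\lambda$.

We now adapt Cantat's argument for totally invariant hypersurfaces \cite{Can}.
For heavy $E$, let $Z_E$ be the exceptional Cartier class with $Z_E\cdot E=1$
that is orthogonal to all other exceptional primes. It exists because the
intersection form is negative definite on exceptional classes. Let
$\beta=\sum c_EZ_E$ be a finite sum with $c_E$ constant on each cycle. The
formula $f^*\beta\cdot E'=d(E')\,\beta\cdot f(E')$ shows that
$f^*\beta-\lambda\beta$ is orthogonal to every exceptional prime $E'$ whose
image is exceptional.

Only finitely many exceptional primes have non-exceptional image. If there
were infinitely many heavy cycles, we could choose $\beta\ne0$ so that
$f^*\beta-\lambda\beta$ is also orthogonal to these primes and to $L$. Then
$f^*\beta=\lambda\beta$, whence $\lambda\beta^2=\lambda^2\beta^2$. This is
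impossible, since $\beta^2<0$ and $\lambda>1$.

\emph{Step 4: Conclusion.}
Let $U'$ consist of the functions in $U$ of order zero along every heavy
prime. By Step~3, it is $f^*$-stable and has infinite rank modulo constants.
Now \eqref{eq:log} gives $0<s-3$, a contradiction.
\end{proof}

Fix a non-zero $k$-derivation $\partial$ of $k(T)$ and extend it to $K$. In an
affine chart of $\PP^2$, the \emph{jet} of a point $z$ is
$z'=(z,\partial z)\in J=\mathbb{A}^2_K\times\mathbb{A}^2_K$. The next lemma is
Bogomolov's construction \cite{Bog}, twisted by a large multiple of $\theta$.
The twist was suggested by Miyaoka's bounds for canonical degrees of curves
\cite{Miy}.

\begin{lemma}\label{lem:jets}
If $\mu\ge1$, there is a proper closed subset $H\subset J$ such that for every
sequence $(z_n)$ with limit class $\theta$, we have $z_n'\in H$ for all large
$n$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:canonical}, choose $Y$ with $\kappa=K_Y\cdot\theta>0$. Put
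$D=M\theta-\frac{\kappa}{6}L$. Since $\theta^2=0$, we have
$4K_Y\cdot D+6D^2=2M\kappa+O(1)$. So for large $M$,
\begin{equation}\label{eq:D}
\begin{gathered}
  D\cdot\theta<0,\qquad D\cdot L>2,\\
  \gamma:=K_Y^2-c_2(Y)+4K_Y\cdot D+6D^2>0.
\end{gathered}
\end{equation}
Rational Cartier classes are dense. We may therefore replace $D$ by a
$\QQ$-divisor on a model $\pi:Z\to Y$ that still satisfies \eqref{eq:D}.

The sheaf $\Fcal=\pi^*\Omega_{Y/k}$ is locally free of rank three, an extension
of $\pi^*\Omega_{Y/K}$ by $\Ocal_Z$. For sufficiently divisible $\ell$, the
bundle $\Sym^\ell\Fcal\otimes\Ocal(\ell D)$ has a filtration with quotients
\[
  \Fcal_i=\Sym^i\pi^*\Omega_{Y/K}\otimes\Ocal(\ell D),\qquad0\le i\le\ell.
\]
Riemann--Roch gives
\[
  \chi(\Fcal_i)=\frac{i^3}{6}\bigl(K_Y^2-c_2(Y)\bigr)
  +\frac{i^2\ell}{2}K_Y\cdot D+\frac{i\ell^2}{2}D^2+O(\ell^2),
\]
and so $\sum_i\chi(\Fcal_i)=\gamma\ell^4/24+O(\ell^3)$. On a general line the
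tangent bundle is $\Ocal(2)\oplus\Ocal(1)$. There $K_Z\otimes\Fcal_i^\vee$ is a
sum of line bundles of degree at most $2i-3-\ell D\cdot L<0$. By Serre duality,
$H^2(Z,\Fcal_i)=0$. Hence $\Sym^\ell\Fcal\otimes\Ocal(\ell D)$ has a non-zero
section for some $\ell$. Its zero set is an effective divisor $H_0$ of class
$\ell(\Ocal(1)+D)$ on the bundle $\PP(\Fcal)$ of rank one quotients.

This bundle is birational to $J$, with $z'$ corresponding to the quotient
$z^*\Omega_{Y/k}\to\Omega_{K/k}$. Choose a smooth projective threefold $\Ycal$
with generic fiber $Y$ over a finite cover $T'$ of $\bar T$. Each $z_n$ with
$n$ large is a section of $\Ycal\to T'$, so $z_n^*\Omega_\Ycal\to\Omega_{T'}$ is
surjective. Thus $\Ocal(1)$ pulls back to $\Omega_{T'}$ under $z_n'$, and
$h_{\Ocal(1)}(z_n')$ is bounded. On the other hand
$h_D(z_n)/\deg z_n\to D\cdot\theta<0$. So $h_{H_0}(z_n')\to-\infty$, which
forces $z_n'\in H_0$ for large $n$. We take for $H$ the closed subset of $J$
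corresponding to $H_0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:growth}]
Suppose that every limit class is orthogonal to $\theta$, and hence equal to
$\theta$. Then $\deg p_{j+1}/\deg p_j\to\theta\cdot L_1=\mu$ along every
generic subsequence with $\deg p_j\to\infty$.

Assume first that $\mu<1$, and fix $\mu<\rho<1$. By countability and
\eqref{eq:upper}, there are a proper closed set $Z$ and a constant $C$ such
that $\deg p_{j+1}\le\max(C,\rho\deg p_j)$ whenever $p_j\notin Z$. By
Lemma~\ref{lem:density} the degrees are bounded. This contradicts
Lemma~\ref{lem:exist}.

Now let $\mu\ge1$. The map $f$ lifts to $J$ by
\[
  f'(z,v)=\bigl(f(z),\,f^\partial(z)+df_z(v)\bigr),
\]
where $f^\partial$ is the derivative of $f$ with respect to the parameter. We
have $f'(z')=f(z)'$. Take $(z_n)$ with limit class $\theta$. We may assume that
$(z_n')$ is generic in an irreducible subvariety $W_0\subset J$, which
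dominates $X$. Each sequence $(f^i(z_n))_n$ also has limit class $\theta$, so
all the images $f'^{\,i}(W_0)$ lie in $H$ by Lemma~\ref{lem:jets}.

Let $W\ne J$ be the union of the components of largest dimension of the closure
of $\bigcup_if'^{\,i}(W_0)$. Each of them dominates $X$. For general $z$, the
affine isomorphism $f':J_z\to J_{f(z)}$ maps $W_z$ into $W_{f(z)}$. It maps it
onto $W_{f(z)}$, since both have the same dimension and degree.

\emph{Case 1: $W_z$ is not a single point.}
If $W_z$ is a curve, take its asymptotic directions. If it is finite, take the
directions of the differences of its points. In both cases we obtain $r\ge1$
tangent directions at a general point of $X$, and $df$ preserves this system of
directions. Embed $K$ in $\CC$. On a Zariski open set $X^\circ$, the directions
are locally the kernels of $d\phi_1,\dots,d\phi_r$, for pairwise transverse
holomorphic submersions $\phi_i$.

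Let $V$ be one of the infinitely many curves in \eqref{eq:contracted} that meet
$X^\circ$. As the orbit of $p$ is dense, some $f^n$ sends $V$ to a point of
$X^\circ$. Near a general point of $V$, the $r$ foliations then have first
integrals $\phi_i\circ f^n$, all of which are constant on $V$. So $V$ is a leaf
of each of them. Hence $r=1$, and we have a foliation of $\PP^2$ with
infinitely many invariant algebraic curves. By the Darboux--Jouanolou theorem
\cite{Jou}, such a foliation has a non-constant rational first integral. The
field of first integrals is $f^*$-stable, so $f$ preserves a fibration. This is
a contradiction.

\emph{Case 2: $W_z$ is a single point $v(z)$.}
Then $\xi=\partial+v$ is a rational vector field on $\Xcal=\PP^2\times T$ that
is invariant under $f$. Let $\Pi$ be a proper closed set outside which $\xi$ is
regular and non-zero. Fix $j$ such that $p_j=z_n$ with $n$ large. The image
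$\Gamma$ of the section $p_j$ is an integral curve of $\xi$, and
$\Gamma\not\subset\Pi$. Since $\Sigma(p)$ is infinite, we can pick
$t\in\Sigma(p)$ with collision time greater than $j$, such that
$p_j(t)\notin\Pi$ and such that $F$ and $Q$ have finite non-zero
specializations at $t$.

For all large $N$, the polynomial map $F_t^N$ vanishes at $p_j(t)$. So this
point lies on a component $\Vcal_N$ of the surface $\{Q\circ F^N=0\}$. This
component dominates $T$, because $f_t$ is dominant. The $\Vcal_N$ are distinct,
so we may fix $N$ with $\Vcal_N\not\subset\Pi$. By \eqref{eq:contracted},
$\Vcal_N$ is a component of the preimage of the integral curve $\Gamma$ under
$f^{N+1+j}$. It is therefore invariant under the flow of $\xi$.

It follows that $\Vcal_N$ contains the trajectory through $p_j(t)$, which is
$\Gamma$. Thus $Q(p_{j+N})=0$, and so $p_{j+N+1}=p$. This contradicts the
density of the orbit of $p$.
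\end{proof}

\section{A Bounded Height Theorem}\label{sec:height}

\begin{definition}
A point $p\in P(f)$ is \emph{active} if the sequence $(\deg p_j)$ is unbounded.
If $\Sigma(p)$ is infinite, we put
\[
  a_j=\limsup_{t\in\Sigma(p)}h(p_j(t)),
\]
where the limit is taken along the complements of finite sets.
\end{definition}

\begin{theorem}\label{thm:structure}
Let $p\in P(f)$, and suppose that $\Sigma(p)$ is infinite.
\begin{parts}
\Part{(a)} If $p$ is active, then $\Sigma(p)$ has bounded height,
$\deg p_j\to\infty$, and $a_j/\deg p_j\to0$.
\Part{(b)} If $p$ is not active, then its orbit is not Zariski dense, and
$\Sigma(p)$ is the union of a finite set and finitely many orbit sets.
\end{parts}
\end{theorem}

\begin{corollary}\label{cor:criterion}
The set $\Ecal(f_T)$ is the union of a set of bounded height and finitely many
orbit sets. It has unbounded height if and only if there are $p\in P(f)$ with
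infinite orbit, integers $j\ge0$ and $r\ge1$, and an irreducible curve
$C\subset X$, with normalization $\tilde C$, such that:
\begin{parts}
\Part{(i)} $f^r(C)=C$, and $p_j$ is a smooth point of $C$;
\Part{(ii)} the triple $(\tilde C,f^r,p_j)$ is isomorphic over $K$ to a triple
defined over $k$;
\Part{(iii)} under this isomorphism, some point of $\tilde C$ lying over $I(f)$
is not defined over $k$.
\end{parts}
\end{corollary}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
The orbit of $p$ is infinite, since each section $p_j$ contributes only
finitely many points to $\Sigma(p)$.

\emph{Case 1: The orbit is Zariski dense.}
Take $\rho_0,m,\rho,C_1,\Zcal$ as in Proposition~\ref{prop:escape}. By
Proposition~\ref{prop:growth}, there is a sequence $(z_n)$ whose limit class
satisfies $\alpha\cdot\theta>0$. By \eqref{eq:bfj}, $\alpha\cdot L_i$ is
asymptotic to a positive multiple of $\delta^i$. So
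$\alpha\cdot L_{i+m}>\rho\,\alpha\cdot L_i$ for some $i$. Taking $p_j=f^i(z_n)$
with $n$ large, we get a section not contained in $\Zcal$ with
\[
  \deg p_j>C_1,\qquad\deg p_{j+m}>\rho\deg p_j.
\]
By \eqref{eq:special}, Proposition~\ref{prop:escape} applies to $x=p_j(t)$ once
$h(t)$ is large. Such a $t$ can lie in $\Sigma(p)$ only if its collision time
is less than $j$. Hence $\Sigma(p)$ has bounded height.

The same proposition and \eqref{eq:special} give
$\deg p_{j+im}\ge\rho^i\deg p_j$ for all $i$. We may take $\rho_0$ arbitrarily
close to $\delta$, so by \eqref{eq:upper},
\begin{equation}\label{eq:rate}
  \liminf_{j\to\infty}(\deg p_j)^{1/j}\ge\delta.
\end{equation}
In particular $p$ is active.

Now let $p_j$ be any section not contained in $\Zcal$. For all but finitely
many $t\in\Sigma(p)$, the point $p_j(t)$ lies outside $\Zcal$ and its orbit
meets $I(f_t)$. So it violates \eqref{eq:fast}. As $h(t)$ is bounded on
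$\Sigma(p)$, this and \eqref{eq:upper} give $a_{j+m}\le\max(C,\rho a_j)$, with
$C$ independent of $j$. Lemma~\ref{lem:density}, applied to $\max(1,a_j)$,
yields $\limsup a_j^{1/j}\le\rho_0<\delta$. With \eqref{eq:rate}, this proves
(a).

\emph{Case 2: The orbit is not Zariski dense.}
The orbit eventually lies in a cycle of curves. So there are $j_0$ and $r$ such
that each $p_j$ with $j_0\le j<j_0+r$ is a smooth point of an irreducible curve
$C$ with $f^r(C)=C$. We are free to replace $r$ by a multiple. Let $g$ be the
self-map of $\tilde C$ induced by $f^r$, let $c\in\tilde C(K)$ be the lift of
$p_j$, and put $c_n=g^n(c)$.

An indeterminacy point outside $C$ specializes into $C$ for only finitely many
$t$. So after shrinking $T$, the set $\Sigma(p)$ is the union of a finite set
and the finitely many sets
\[
  S(j,q)=\bigl\{t:c_n(t)=q(t)\text{ for some }n\ge0\bigr\},
\]
where $j_0\le j<j_0+r$ and $q\in\tilde C(K)$ lies over $I(f)$. By (S1), we have
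$c_n\ne q$ for all $n$.

Suppose that the triple $(\tilde C,g,c)$ is defined over $k$. Then $p$ is not
active, by \eqref{eq:upper}. The set $S(j,q)$ is empty if $q$ is defined over
$k$, and it is an orbit set otherwise.

Suppose instead that the triple is not isomorphic to one defined over $k$.
Since $c$ has infinite orbit, $\tilde C$ has genus at most one. We attach to
$\tilde C$ a canonical height $\hat h$ over $K$.

If $\deg g\ge2$, then $g$ is polarized, and we take its canonical height. Then
$\hat h(c_n)=(\deg g)^n\hat h(c)$. If $\deg g=1$, we may assume that $g$ is
translation by a point $a$ on an open subset $G\subset\tilde C$, where $G$ is
$\GG_a$, $\GG_m$ or an elliptic curve with origin $c$. The case $\GG_a$ is
excluded, since there we can rescale to make $a=1$. In the other cases we take
the canonical height of multiplication by $2$. Then $\hat h(c_n)$ equals
$n\hat h(a)$ or $n^2\hat h(a)$.

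A non-preperiodic point of canonical height zero over $K$ exists only if the
map and the point can both be defined over $k$. On $\PP^1$ this follows from
Baker's theorem \cite{Bak}, and on elliptic curves from the Lang--N\'eron
theorem \cite[Chapter~6]{Lang}. By our assumption on the triple,
$\hat h(c_n)\to\infty$ in every case. By \eqref{eq:upper}, $\deg p_i\to\infty$
as $i\to\infty$. In particular, if one of the $r$ triples is non-constant, then
all of them are.

Let $\hat h_t$ be the corresponding canonical height on $\tilde C_t$. By
\cite[Theorem~3.1]{CS}, it differs from an ample Weil height by $O(h(t))$. If
$c_n(t)=q(t)$ and $i\le n$, then
\[
  \hat h_t(c_i(t))\le\hat h_t(c_n(t))=\hat h_t(q(t))=O(h(t)).
\]
So there is a constant $C_2$ such that, for each $i$, all but finitely many
$t\in S(j,q)$ satisfy
\[
  h(p_{j+ir}(t))\le C_2h(t).
\]
Choose $i$ with $\deg p_{j+ir}>C_2$. Then \eqref{eq:special} shows that
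$S(j,q)$ has bounded height. The same inequality and \eqref{eq:upper} then show
that the sequence $(a_i)$ is bounded. This proves (a) and (b).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:criterion}]
The first assertion follows from Proposition~\ref{prop:collision} and
Theorem~\ref{thm:structure}. In the proof of the theorem, orbit sets arise only
from data satisfying (i)--(iii). Conversely, such data give an orbit set
$S(j,q)$ inside $\Sigma(p)\subset\Ecal(f_T)$.
\end{proof}

\begin{example}
For the maps \eqref{eq:fabc}, the set $P(f)$ consists of the fixed point
$[1,1,0]$ and the point $p=[0,a,c]$. The latter lies on the invariant line
$X=0$, where $f$ acts by an automorphism $g$. The only indeterminacy point on
this line is $[0,1,0]=g^{-2}(p)$. So (ii) and (iii) cannot both hold, and we
recover the bounded height theorem of \cite{SC}.
\end{example}

\section{An Unlikely Intersection Theorem}\label{sec:unlikely}

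Let $\omega_{\mathrm{FS}}$ be the Fubini--Study form for the embedding given by
$L$.

\begin{theorem}\label{thm:equi}
Let $p\in P(f)$ be active, with $\Sigma(p)$ infinite. The probability measures
\[
  \nu_j=p_j^*\omega_{\mathrm{FS}}/\deg p_j
\]
on $\bar T(\CC)$ converge to a measure $\nu_p$, and $\Sigma(p)$ is
equidistributed with limit measure $\nu_p$.
\end{theorem}

Equidistribution passes to images under finite maps of curves, so this proves
Theorem~\ref{thm:main}(c).

\begin{proof}
We use the variational method of Szpiro, Ullmo and Zhang \cite{SUZ}. Let $k_0$
be a totally imaginary number field over which $T$, $\Xcal$, the embedding, $f$
and $p$ are defined. Let $\bar M$ be a relatively nef line bundle of positive
degree, with smooth hermitian metrics, on an arithmetic model of $\bar T$. By
Autissier \cite[Proposition~3.3.3]{Aut} and Minkowski's theorem, every sequence
of distinct points $t_n$ satisfies
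\begin{equation}\label{eq:aut}
  \liminf_{n\to\infty}h_{\bar M}(t_n)\ge\frac{\bar M^2}{2[k_0:\QQ]\deg M}.
\end{equation}
No positivity of the curvature is required.

Take distinct $t_n\in\Sigma(p)$, and let $\sigma_n$ be the uniform measure on
the Galois orbit of $t_n$. Let $\bar M_j$ be the pullback of $\Ocal(1)$, with
its Fubini--Study metrics, to a model on which $p_j$ is a morphism. Then
$\bar M_j^2\ge0$. By Theorem~\ref{thm:structure}(a), there are positive numbers
$\epsilon_j\to0$ with
\[
  \limsup_{n\to\infty}h_{\bar M_j}(t_n)\le\epsilon_j\deg p_j.
\]

Let $\psi$ be a smooth real function on $\bar T(\CC)$, and let $s$ be real.
Multiply the metric of $\bar M_j$ by $\exp(-s\psi\deg p_j)$ at the chosen
complex place. Applying \eqref{eq:aut} and dividing by $\deg p_j$, we get
\[
  \liminf_{n\to\infty}\,s\Bigl(\int\psi\,d\sigma_n-\int\psi\,d\nu_j\Bigr)
  \ge-C(\epsilon_j+s^2),
\]
where $C$ depends only on $\psi$ and $k_0$. With $s=\pm\sqrt{\epsilon_j}$ this
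becomes
\[
  \limsup_{n\to\infty}\Bigl|\int\psi\,d\sigma_n-\int\psi\,d\nu_j\Bigr|
  \le2C\sqrt{\epsilon_j}.
\]
Letting $j\to\infty$ shows that both sequences of measures converge, and to the
same limit.
\end{proof}

\begin{corollary}\label{cor:unlikely}
Let $f_T$ and $g_T$ be families as in Theorem~\ref{thm:main}, with $T$ shrunk
as in Section~\ref{sec:models} for both.
\begin{parts}
\Part{(a)} If $\Ecal(f_T)\cap\Ecal(g_T)$ has unbounded height, then an orbit
set of $f_T$ and an orbit set of $g_T$ have infinite intersection.
\Part{(b)} If $\Ecal(f_T)\cap\Ecal(g_T)$ contains an infinite set of bounded
height, then $\nu_p=\nu_{p'}$ for some active points $p\in P(f)$ and
$p'\in P(g)$.
\end{parts}
\end{corollary}

\begin{proof}
Part (a) follows from Corollary~\ref{cor:criterion}. In (b), the given set meets
each orbit set in a finite set. By Theorem~\ref{thm:structure}, infinitely many
of its points lie in $\Sigma(p)\cap\Sigma(p')$ for some active $p$ and $p'$.
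Their Galois orbits converge both to $\nu_p$ and to $\nu_{p'}$.
\end{proof}

\section{Families with Prescribed Exceptional Sets}\label{sec:examples}

Let $N\ge2$, and let $g$ be a dominant rational self-map of $\PP^{N-1}$. Write
it as a tuple $G$ of coprime forms of degree $d$ in
$\mathbf X=(X_0,\dots,X_{N-1})$. Let $\ell(\mathbf X)$ be a non-zero form of
degree $r\ge1$, and let $c$ be a non-zero vector. Define a self-map of $\PP^N$
by
\begin{equation}\label{eq:construct}
  f([\mathbf X,Y])=\bigl[\ell(\mathbf X)G(\mathbf X)+cY^{d+r},\;
  \ell(\mathbf X)Y^d\bigr].
\end{equation}
As in Xie's example in \cite{SC}, there is an invariant hyperplane containing
both the indeterminacy locus and the image of a contracted hypersurface.

\begin{proposition}\label{prop:construct}
The map \eqref{eq:construct} is dominant of degree $d+r$. It is algebraically
stable if and only if the $g$-orbit of $[c]$ never meets
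$\{\ell=0\}\cup I(g)$.
\end{proposition}

\begin{proof}
The coordinates vanish together exactly on $\{Y=0,\ \ell G=0\}$. This set has
codimension two, so it is $I(f)$, and $\deg f=d+r$. The map $f$ acts as $g$ on
the hyperplane $H=\{Y=0\}$. The closure of its image is irreducible and strictly
contains $H$, so $f$ is dominant.

Stability fails exactly when some iterate sends a hypersurface into
$I(f)\subset H$. The hypersurface $H$ is never contracted. A point outside $H$
is sent into $H$ only if it lies on $\{\ell=0\}$, and that whole hypersurface is
sent to $[c,0]$. So stability fails exactly when the orbit of $[c,0]$ meets
$I(f)$.
\end{proof}

\begin{example}
Consider an orbit set with $C=\PP^1$ and data $g,c,\pi,\varphi$. After removing
finitely many points of $T$, the image of $(\pi,\varphi)$ in $T\times\PP^1$ is
defined by a binary form $\ell_t$. Its generic roots are non-constant, so
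\eqref{eq:construct} is a generically stable family on $\PP^2$. By
Proposition~\ref{prop:construct}, its exceptional set is the given orbit set, up
to finitely many points.
\end{example}

\begin{example}\label{ex:symdiff}
Take $N=2$, $T=\GG_m$, $g_t(x)=tx$, $c=(1,1)$, and $\ell=X_0-bX_1$ with
$b\in\{2,4\}$. The exceptional sets are
\[
  \Ecal_b=\{t:t^n=b\text{ for some }n\ge1\}.
\]
Both have bounded height, and $\Ecal_2\subset\Ecal_4$. The difference contains
$4^{1/n}$ for every odd $n$. So the intersection and the symmetric difference
are both infinite.
\end{example}

\begin{example}
Take $N=3$, $g(x,y)=(x^3,y^2)$, $c=(2,t,1)$, and $\ell=X_0-X_1$. We obtain a
generically stable family on $\PP^3$ with
\[
  \Ecal(f_T)=\bigl\{t:t^{2^n}=2^{3^n}\text{ for some }n\ge0\bigr\}.
\]
Equations between two orbits, such as this one, are studied in \cite{DGKNTY}. A
solution of the $n$th equation has height $(3/2)^n\log2$. It has degree $2^n$,
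as its $2$-adic valuation shows. Thus $\Ecal(f_T)$ has unbounded height but only
finitely many points of each degree, and Theorem~\ref{thm:main}(a) does not
extend to $\PP^3$.
\end{example}

\end{document}
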